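\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\e}{\varepsilon}
\newcommand{\T}{\mathbf T}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbf E}
\newcommand{\PP}{\mathbf P}
\newcommand{\Q}{\mathbf Q}
\newcommand{\CC}{\mathcal C}
\newcommand{\CE}{\mathcal E}
\newcommand{\CG}{\mathcal G}
\newcommand{\CK}{\mathcal K}
\newcommand{\CM}{\mathcal M}
\newcommand{\CV}{\mathcal V}
\newcommand{\CY}{\mathcal Y}
\newcommand{\CZ}{\mathcal Z}
\newcommand{\bm}{\mathbf m}
\newcommand{\ff}{\mathfrak f}
\newcommand{\FF}{\mathfrak F}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\cl}{\mathrm{cl}}
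\newcommand{\Ce}{C^{(\e)}}
\newcommand{\ip}[1]{\langle #1\rangle}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{Global convergence and exact growth rate for the\\ stochastic quantization of two-dimensional scalar QED}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Shen proved that the Langevin dynamic of a $U(1)$ lattice gauge field coupled to a scalar field without potential has a continuum limit on the two-dimensional torus for a short random time. We prove that the convergence holds for all times. The limit grows at an exact double exponential rate: in every gauge, $t^{-1}\log\log$ of its norm is asymptotically at least $\lambda^2/4\pi$, where $\lambda$ is the charge, and this value is attained in the DeTurck gauge. In particular there is no stationary state, whatever the mass. The proof applies time reversal to the infinite reversible measure of the lattice dynamic.
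\end{abstract}

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Fix $\lambda\neq0$. Scalar quantum electrodynamics on the unit torus $\T^2$ describes a gauge field $A$ and a complex field $\Phi$ with the energy
\begin{equation}\label{e:H}
\mathcal H(A,\Phi)=\frac12\int_{\T^2}\Big((\operatorname{curl}A)^2+|(\nabla-i\lambda A)\Phi|^2\Big).
\end{equation}
Its stochastic quantization is the gradient flow of $\mathcal H$ forced by space-time white noise. Shen \cite{She21} discretized this flow in a gauge invariant way on a lattice of dyadic mesh $\e$ and added a counterterm $\frac12\Ce\int|\Phi|^2$ to the energy. He proved that, in the DeTurck gauge, the lattice process $X^\e=(B^\e,\Psi^\e)$ converges to a process $X=(B,\Psi)$ up to the explosion time $T^*$ of $X$. He left the long time behaviour open.

The obstacle is the sign of the counterterm. By \cite[Section~5.1]{She21},
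\begin{equation}\label{e:C}
\Ce=-a\log\frac1\e+O(1),\qquad a:=\frac{\lambda^2}{4\pi},
\end{equation}
and \eqref{e:H} contains no potential that could compensate for it. The renormalized energy is therefore unbounded below. The equation has no damping term, and there is no Gibbs probability measure to which Bourgain's argument \cite{Bou94} could be applied.

A formal calculation suggests what to expect. Where $|\Phi|\approx\rho\gg1$, the transverse part $A^\perp$ of the gauge field acquires the mass $|\lambda|\rho$. Its variance drops, and $\lambda^2\E|A^\perp|^2+\Ce\approx-a\log\rho$. This is the mechanism of Coleman and Weinberg \cite{CW73}. It leads to the equation $\dot\rho=a\rho\log\rho$, whose solutions are global and grow like $\exp(e^{at})$. We prove that this prediction is correct, including the constant.

\subsection*{Main results}

The process $X^\e$ is defined in \eqref{e:deturck} below. The H\"older spaces $\CC^\alpha$, and the distances between lattice and continuum fields, are those of \cite[Section~2.3]{She21}. A smooth map $g:\T^2\to U(1)$ acts by $g\cdot(B,\Psi)=(B+(i\lambda g)^{-1}\nabla g,\,g\Psi)$.

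\begin{theorem}\label{t:main}
Let $\Ce$ be the renormalization constants of \cite{She21}, shifted by any fixed real number. Let $\eta\in(-\frac12,0)$, let $X_0\in\CC^\eta$, and assume that $\|X_0;X^\e_0\|^{(\e)}_{\CC^\eta}\to0$.
\begin{enumerate}
\item Almost surely $T^*=\infty$. Consequently, for every $T<\infty$, $\alpha<0$, $\bar\eta<\eta\wedge\alpha$ and small $\bar\delta>0$,
\[
\lim_{\e\to0}\|X;X^\e\|^{(\e)}_{\CC^{\bar\delta,\alpha}_{\bar\eta,T}}=0\qquad\text{in probability.}
\]
\item For every $\alpha\in(-\frac1{200},0)$, almost surely,
\[
\lim_{t\to\infty}\frac1t\log\log\|X_t\|_{\CC^\alpha}
=\lim_{t\to\infty}\frac1t\log\log\inf_g\|g\cdot X_t\|_{\CC^\alpha}=\frac{\lambda^2}{4\pi}.
\]
\end{enumerate}
\end{theorem}

\begin{remark}
Random initial data independent of the noise are covered by conditioning. Since a gauge invariant quantity tends to infinity from every initial condition, $X$ has no stationary law, even modulo gauge transformations. This remains true when a large positive mass is added to \eqref{e:H}.
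\end{remark}

The lattice dynamic is reversible for an infinite measure $\mu$. We construct a $1$-Lipschitz function $\rho$ that measures the large part of $\Phi$, and show that $\log\mu(\rho\le R)\le(a+o(1))R^2\log R$ uniformly in $\e$. Time reversal turns this into the upper bound. The lower bound depends on the next term of the volume growth: to reach a state of size $\rho$ the dynamic must give the gauge field a mass, which costs the entropy $\frac a2\rho^2$. We capture this cost with an explicit vector field on the configuration space. A Girsanov argument then transfers both bounds from one convenient initial law to every initial condition.

We close the introduction with the related literature. Local solution theories for non-Abelian models are in \cite{CCHS22,CCHS24}. Chevyrev and Shen \cite{CS23} proved lattice convergence and global existence for pure Yang--Mills theory in two dimensions; see \cite{CQS26} for the pure $U(1)$ lattice dynamic in three dimensions. The results closest to ours are those of Bringmann and Cao \cite{BC24} and of Bringmann, Cao, Hairer and Zhao \cite{BCHZ26}. The first proves global well-posedness of the continuum Abelian Higgs dynamic in the Coulomb gauge, with a potential $|\Phi|^{q+1}$, $q\ge3$. The second treats compact gauge groups with a quartic potential and obtains a unique invariant measure. Both give bounds that are uniform in time. Neither covers \eqref{e:H}, for which Theorem~\ref{t:main} shows that such bounds fail. A double exponential upper bound for another undamped singular equation, the stochastic Navier--Stokes equation, was obtained by Hairer and Rosati \cite{HR24} with energy methods.

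With a confining potential, the Abelian Higgs measure was constructed by Brydges, Fr\"ohlich and Seiler \cite{BFS}; see \cite{CC24,BCCKM26,He26} for recent approaches. Our use of the diamagnetic inequality comes from \cite{BFS}, and the null structure behind Lemma~\ref{l:form} is also used in \cite{BC24}. The continuum version of the operator in Section~\ref{s:laplacian} was constructed in \cite{MM22}. Proposition~\ref{p:det} is a lattice counterpart of the subquadratic determinant bound of Barashkov, Chandra, Chevyrev, Koller and Mohamed \cite{BCCKM26}, who also use a covariant Gaussian reference measure.

That volume growth controls explosion is due to Grigor'yan \cite{Gri99}. Its probabilistic proof through the Lyons--Zheng decomposition \cite{LZ88} is due to Takeda \cite{Tak89} and Hsu and Qin \cite{HQ10}. Our lower bound borrows the idea of local equilibrium from hydrodynamic limits \cite{GPV88}, and its final differential inequality is in the spirit of Levine's concavity method \cite{Lev73}.

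\section{Lattice gauge theory and local solutions}

\subsection{Notation}

Functions on the sites, edges and plaquettes of the lattice carry $L^2$ products with weight $\e^2$, and $\|\cdot\|$ is the $L^2$ norm. We write $d$ for the discrete curl and $d^*$ for its adjoint, so that $dd^*=-\Delta$ on plaquettes. The symbol of $-\Delta$ is $\omega(p)=2\e^{-2}\sum_j(1-\cos\e p_j)$. Each gauge field splits orthogonally as $A=A^\perp+A^\cl$, with $A^\perp\in\operatorname{Ran}d^*$ and $dA^\cl=0$. For an edge $e=(e_-,e_+)$ set
\begin{gather*}
D_Au(e)=\e^{-1}\big(e^{-i\lambda\e A(e)}u(e_+)-u(e_-)\big),\qquad j_A(u)(e)=\im\big(\bar u(e_-)D_Au(e)\big),\\
L=L_A=D_A^*D_A+\Ce .
\end{gather*}
The derivative $L'_b$ of $L_A$ in a direction $b$ satisfies $\ip{u,L'_bu}=-2\lambda\ip{b,j_A(u)}$.

The Langevin process $x_t=(A_t,\Phi_t)$ solves
\begin{equation}\label{e:langevin}
\partial_tA=-d^*dA+\lambda j_A(\Phi)+\xi,\qquad\partial_t\Phi=-L_A\Phi+\zeta,
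\end{equation}
where $(\xi,\zeta)$ is the derivative of a standard Brownian motion $W$ for the real $L^2$ product. For fixed $\e$ it does not explode, because $L_A\ge\Ce$ and $|j_A(\Phi)|\le\e^{-1}\|\Phi\|_\infty^2$. Its DeTurck transform is $B=A+\nabla f$, $\Psi=e^{i\lambda f}\Phi$, where $\partial_tf=\dv B$ and $f(0)=0$. By \cite[Section~3.1]{She21} this has the law of the solution $X^\e$ of
\begin{equation}\label{e:deturck}
\partial_tB=\Delta B+\lambda j_B(\Psi)+\xi,\qquad\partial_t\Psi=-L_B\Psi+i\lambda(\dv B)\Psi+\zeta .
\end{equation}
In Theorem~\ref{t:main} the noises in \eqref{e:deturck} are local averages of one continuum white noise.

A lattice gauge transformation is a map $(A,\phi)\mapsto(A+\varpi,g\phi)$, where $g$ is $U(1)$-valued, $d\varpi=0$ and $e^{i\lambda\e\varpi(e)}=g(e_+)/g(e_-)$. We denote it by $g$. It maps solutions of \eqref{e:langevin} to solutions in law. Each $x=(A,\phi)$ equals $g\cdot x^c$, where $x^c=(A^c,\phi^c)$ is in the \emph{Coulomb gauge}: $A^c-A^\perp$ is a constant in $[0,2\pi/|\lambda|)^2$. This $x^c$ is unique up to a constant phase. Here $g$ is a plane wave times $e^{i\lambda\theta}$, with $\nabla\theta$ the exact part of $A$. Hence
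\begin{equation}\label{e:coulomb}
\|g\|_{\CC^{1/2}}\lesssim1+\|A^\cl\|_{\CC^{-1/4}},\qquad\|g\|_{H^1}\lesssim1+\|A^\cl\|.
\end{equation}

We fix
\[
\kappa=\tfrac1{100},\qquad\alpha\in(-\tfrac\kappa2,0),\qquad0<\beta<|\alpha|\wedge|\eta|,
\]
and a small $\delta>0$. The mesh is always small. Constants $c,C$, and those implicit in $\lesssim$, may depend on these parameters and on the model, but not on $\e$. The constant in $O(\delta)$ depends only on $\lambda$.

The following standard facts hold uniformly in $\e$; see \cite{MP19} for function spaces on lattices.
\begin{itemize}
\item $\|u\|_{L^q}\lesssim\|u\|^{2/q}\|u\|_{H^1}^{1-2/q}$ for $2\le q<\infty$, and $H^1\subset\CC^{-s}\subset H^{-s'}$ for $0<s<s'$.
\item Multiplication maps $H^s\times H^{s'}$ to $H^{s+s'-1}$ if $s,s'<1$ and $s+s'>0$. It maps $\CC^{1/2}\times\CC^{-s}$ to $\CC^{-s}$ if $0<s<\frac12$.
\item The diamagnetic inequalities $|\nabla|u||\le|D_Au|$ and $\Tr e^{-tD_A^*D_A}\le\Tr e^{t\Delta}$ hold \cite{BFS}.
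\item If $y$ has density proportional to $e^{-\|y\|^2}$ on a Euclidean space, then for every Borel set $G$ one has \cite{Mau91}
\begin{equation}\label{e:iso}
\E\exp\big(\tfrac12\dist(y,G)^2\big)\le1/\PP(y\in G).
\end{equation}
\end{itemize}

\subsection{The local theory and the choice of initial law}

Apart from \eqref{e:C} and the DeTurck transform, we use only the following from \cite{She21}.

\begin{proposition}[Shen]\label{p:local}
(i) In the setting of Theorem~\ref{t:main}, let $T^*>0$ be the explosion time of $X$ in $\CC^\eta$. There are stopping times $T_\e\to T^*$ in probability such that the distance in Theorem~\ref{t:main}(1), with $T_\e$ in place of $T$, tends to zero in probability.

(ii) For all $n,\varsigma>0$ there are $t_0\in(0,1]$ and $K$ such that the following holds for small $\e$, with probability at least $1-\varsigma$. The solutions $X^x$ of \eqref{e:deturck} with data $\|x\|_{\CC^\eta}\le n$ all exist on $[0,t_0]$ and satisfy there
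\[
\|X^x_t-X^y_t\|_\infty\le Kt^{\eta/2}\|x-y\|_{\CC^\eta}.
\]
\end{proposition}

Part (i) is \cite[Theorem~1.3 and Proposition~3.7]{She21}. Part (ii) is the Lipschitz dependence on the data of the fixed point in \cite[Proposition~6.1]{She21}, combined with the model bounds in Sections~5.2 and~6 there. Indeed, for a fixed model, $X^x-X^y$ is the coefficient of $\mathbf 1$ in the difference of the two modeled distributions. A shift of $\Ce$ only adds a bounded linear term to that fixed point problem.

Part (ii) lets us compare different initial conditions. The argument is a variant of the noise shifts used to prove the strong Feller property, cf.\ \cite{HM18}.

\begin{lemma}\label{l:harnack}
For all $n,\varsigma>0$ and all sufficiently small $t_0$ there is $K$ with the following property. If $\e$ is small, $x$ and $y$ have $\CC^\eta$ norm at most $n$, and $\mathcal A$ is an event depending on the path after time $t_0$, then
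\[
\PP(X^x\in\mathcal A)\le\varsigma+K\,\PP(X^y\in\mathcal A)^{1/2}.
\]
\end{lemma}

\begin{proof}
Let $z(t)$ equal $y$ for $t\le t_0/2$, equal $x$ for $t\ge t_0$, and be affine in between. The process $t\mapsto X^{z(t)}_t$ starts at $y$ and equals $X^x$ after time $t_0$. It solves \eqref{e:deturck} with the additional adapted drift $u_t=(D_zX^{z(t)}_t)\dot z(t)$. On the event in Proposition~\ref{p:local}(ii), $\|u_t\|$ is at most a constant $K'$. Set $u_t=0$ whenever it is undefined or exceeds this bound, and let $\tilde X$ be the solution from $y$ with this drift. Then $\tilde X=X^x$ after time $t_0$ with probability at least $1-\varsigma$. By Girsanov's theorem and Cauchy--Schwarz, $\PP(\tilde X\in\mathcal A)\le e^{K'^2}\PP(X^y\in\mathcal A)^{1/2}$.
\end{proof}

It is therefore enough to treat one initial law.

\begin{proposition}\label{p:lattice}
There are numbers $a_\pm=a+O(\delta)$, and initial laws for \eqref{e:deturck} supported in a ball of $\CC^\eta$ independent of $\e$, with the following property. For each $\varsigma>0$ there is $K$ such that, for every $T$ and all $\e\le\e_0(\varsigma,T)$, with probability at least $1-\varsigma$,
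\begin{equation}\label{e:two-sided}
\|X^\e_t\|_{\CC^\alpha}\le\exp(Ke^{a_+t}),\qquad3+\inf_g\|g\cdot X^\e_t\|_{\CC^\alpha}\ge\exp(K^{-1}e^{a_-t})
\end{equation}
for all $t\le T$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{t:main}]
Fix $\varsigma>0$ and choose $t_0$ in Lemma~\ref{l:harnack} so small that $\PP(T^*\le t_0)\le\varsigma$. Average the lemma over the initial law of Proposition~\ref{p:lattice}. We obtain $K$ such that, for every $T$ and small $\e$, the solution with the given data satisfies \eqref{e:two-sided} on $[t_0,T]$ with probability at least $1-2\varsigma$.

Pass to a subsequence along which Proposition~\ref{p:local}(i) holds almost surely. Then $\|g\cdot X^\e_t\|_{\CC^\alpha}\to\|g\cdot X_t\|_{\CC^\alpha}$ for all smooth $g$ and all $0<t<T^*$. With probability at least $1-2\varsigma$ the bounds hold for infinitely many $\e$, and so they hold for $X$ on $[t_0,T\wedge T^*)$. Since $K$ does not depend on $T$, we may let $T\to\infty$. Taking $\alpha\ge\eta$ gives $\PP(T^*<\infty)\le3\varsigma$. Both parts follow because $\varsigma$ and $\delta$ are arbitrary.
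\end{proof}

The remaining sections prove Proposition~\ref{p:lattice}. From now on all objects live on the lattice.

\section{The covariant Laplacian and Ward identity}\label{s:laplacian}

\subsection{Bounds on the quadratic form}

Let $\gamma$ be the Gaussian law on $\operatorname{Ran}d^*$ with density proportional to $e^{-\|dZ\|^2}$. For dyadic $N\ge2$ put
\[
w_N=\mathbf 1_{N\le1/\e}\,(N^2-\Delta)^{-1}dZ,\qquad Z_N=d^*w_N .
\]
For $N\le1/\e$ we have $d(Z-Z_N)=N^2w_N$ and $\lambda^2\E Z_N(e)^2=\frac a2\log\frac1{\e N}+O(1)$. Also $\lambda^2\E Z(e)^2=\frac a2\log\frac1\e+O(1)$. Let $\CG$ be the set of $Z$ such that, for all $N$,
\begin{equation}\label{e:good}
\begin{gathered}
N\|w_N\|_\infty+\|Z-Z_N\|_\infty\le C\log N,\qquad\|Z_N^2-\E Z_N^2\|_{H^{-\kappa}}\le CN^{-\kappa/2},\\
\|Z\|_{\CC^{-\beta}}+\|Z^2-\E Z^2\|_{H^{-\kappa}}\le C .
\end{gathered}
\end{equation}
For large $C$ we have $\gamma(\CG)\ge\frac34$. Indeed, $Nw_N$ and $Z-Z_N$ have variance $O(\log N)$, and their increments over a distance $s$ have variance $O(Ns)$. So the first bound follows from Dudley's inequality and Gaussian concentration. By Wick's formula the $k$th Fourier coefficient of $Z_N^2$ has variance $O(\log(2+|k|/N)/(N^2+|k|^2))$. The second norm thus has second moment $O(N^{-2\kappa})$, and Markov's inequality applies. The last line is the usual bound on a two-dimensional free field and its Wick square.

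For $r\ge2$ we say that $A$ has \emph{size $r$} if it is in the Coulomb gauge and $A=Z+h$ with $Z\in\CG$ and $\|dh\|\le r$. Then $\|h\|_{H^1}\lesssim r$. We write
\begin{gather*}
A_N=A-Z_N,\qquad D_N=D_{A_N},\qquad j_N=j_{A_N}(u),\\
F_N=dA_N,\qquad\tilde F_N=\sin(\lambda\e^2F_N)/(\lambda\e^2).
\end{gather*}
In a pairing on plaquettes, $|u|^2$ is evaluated at the lower left corner.

\begin{lemma}\label{l:form}
Let $A$ have size $r$. For all $u$, all real functions $f$ on plaquettes, all $b$, and $\frac1p+\frac1q=\frac12$,
\begin{equation}\label{e:curl}
\ip{d^*f,j_N}=-\lambda\ip{f\tilde F_N,|u|^2}+O\big(\|f\|_\infty\|D_Nu\|^2\big),
\end{equation}
\begin{multline}\label{e:form}
\ip{u,Lu}=\|D_Nu\|^2-a\log(N\wedge\e^{-1})\|u\|^2+2\lambda^2\ip{w_N\tilde F_N,|u|^2}\\
+O\Big(\tfrac{\log N}N\|D_Nu\|^2+N^{-\kappa/2}\||u|^2\|_{H^\kappa}+\|u\|^2\Big),
\end{multline}
\begin{multline}\label{e:current}
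\big|\ip{u,L'_bu}+2\lambda\ip{b,j_N}\big|\\
\lesssim\big(\tfrac{\log N}N+\sqrt\e\big)\Big(\|b\|_{L^p}\|u\|_{L^q}(\|u\|+\|D_Nu\|)+\|\nabla b\|\,\|u\|_{L^4}^2\Big).
\end{multline}
\end{lemma}

\begin{proof}
Go around a plaquette and parallel transport the values of $u$ back to the starting corner with $A_N$. This gives numbers $u_1,\dots,u_5$ with $u_5=e^{-i\lambda\e^2F_N}u_1$, and
\[
\e^2dj_N=\sum_{k=1}^4\im\big(\bar u_k(u_{k+1}-u_k)\big)=\im(\bar u_1u_5)+O\Big(\sum_k|u_{k+1}-u_k|^2\Big).
\]
This proves \eqref{e:curl}. The other two claims are trivial if $N>1/\e$, so let $N\le1/\e$.

On an edge put $z=\bar u(e_-)e^{-i\lambda\e A_N}u(e_+)$, $[u]^2=\frac12(|u(e_-)|^2+|u(e_+)|^2)$ and $\tau=\lambda\e Z_N$. Then $\im z=\e j_N$ and $\re z=[u]^2-\frac{\e^2}2|D_Nu|^2$. Passing from $A_N$ to $A$ multiplies $z$ by $e^{-i\tau}$. Therefore
\begin{align*}
|D_Au|^2&=\cos\tau\,|D_Nu|^2+2\e^{-2}(1-\cos\tau)[u]^2-2\e^{-1}\sin\tau\,j_N,\\
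j_A(u)&=\cos\tau\,j_N-\e^{-1}\sin\tau\,\re z .
\end{align*}
Since $\|Z_N\|_\infty\lesssim\log\frac1\e$, the coefficients $\cos\tau$, $\e^{-1}\sin\tau$ and $2\e^{-2}(1-\cos\tau)$ equal $1$, $\lambda Z_N$ and $\lambda^2Z_N^2$ up to $O(\e)$. The first identity then gives \eqref{e:form}, by \eqref{e:curl} with $f=w_N$, \eqref{e:good} and \eqref{e:C}. The second gives
\[
j_A(u)=j_N-\lambda Z_N[u]^2+O\big(\sqrt\e\,[u]([u]+|D_Nu|)\big).
\]
Write $\ip{b,Z_N[u]^2}=\ip{d(b[u]^2),w_N}$ and use the product rule and $|\nabla|u||\le|D_Nu|$. This gives \eqref{e:current}.
\end{proof}

Let $\ell_1\le\ell_2\le\dots$ be the eigenvalues of $L$. Put
\[
\hat L=\max(L,\delta),\qquad\hat\ell_k=\max(\ell_k,\delta),\qquad\|u\|_A=\ip{u,\hat Lu}^{1/2}.
\]

\begin{corollary}\label{c:spec}
Let $A$ have size $r$. If $\theta_N:=N^{-\kappa/2}+rN^{-1}\log N\le c$, then
\begin{equation}\label{e:lower-form}
L\ge(1-C\theta_N)D_N^*D_N-a\log N-C,\qquad\|D_Nu\|\lesssim\sqrt{\log N}\,\|u\|_A .
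\end{equation}
Moreover
\begin{gather}
\ell_1\ge-(a+\tfrac\delta4)\log r-C,\qquad\ell_k\ge ck-C\log r,\qquad\hat\ell_k\gtrsim k/\log r,\label{e:weyl}\\
\||u|\|_{H^1}\lesssim\sqrt{\log r}\,\|u\|_A,\qquad\|u\|_{H^1}\lesssim r^2\|u\|_A .\label{e:H1}
\end{gather}
\end{corollary}

\begin{proof}
For $N\le1/\e$ we have $F_N=N^2w_N+dh$ and $|\lambda\e^2N^2w_N|\le\pi$. Hence $w_N\tilde F_N\ge-|w_N||dh|$. Also $\||u|^2\|_{H^\kappa}\lesssim\||u|\|^2_{H^1}\le\|u\|^2+\|D_Nu\|^2$. So \eqref{e:form} implies \eqref{e:lower-form}.

Now take $N$ comparable to $r^{1+\delta/4a}$, with a large constant. The bound on $\ell_1$ follows. The diamagnetic bound $\Tr e^{-tD_N^*D_N}\lesssim1/t$ for $t\le1$ shows that the $k$th eigenvalue of $D_N^*D_N$ is at least $ck-1$. This gives the rest of \eqref{e:weyl}. For \eqref{e:H1} use $|\nabla|u||\le|D_Nu|$ and $\|\nabla u\|\le\|D_Nu\|+C\|A_N\|_{L^4}\|u\|_{L^4}$, where $\|A_N\|_{L^4}\lesssim r$.
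\end{proof}

We write $\|\cdot\|_{S_p}$ for Schatten norms. Let $H>0$ have eigenvalues $h_1\le h_2\le\dots$, and let $V$ be Hermitian with $|\ip{u,Vu}|\le C_V\|u\|^{2\theta}\ip{u,Hu}^{1-\theta}$ for all $u$. Then $|\ip{u,Vu}|\le C_Vh_k^{-\theta}\ip{u,Hu}$ on a subspace of codimension $k-1$. By the min-max principle,
\begin{equation}\label{e:schatten}
\|H^{-1/2}VH^{-1/2}\|_{\rm op}\le C_Vh_1^{-\theta},\qquad\|H^{-1/2}VH^{-1/2}\|_{S_p}^p\le2C_V^p\sum_kh_k^{-\theta p}.
\end{equation}

\subsection{Ward identity and the determinant}

\begin{lemma}\label{l:ward}
Let $C_0$ be a large constant. If $A$ has size $r\le\e^{-\kappa}$ and $C_0r^3\le M\le2C_0r^3$, then
\[
\big|\Tr\big((L+M)^{-1}L'_b\big)\big|\lesssim r^{3/4}\|b\|_{H^1}.
\]
\end{lemma}

\begin{proof}
Assume $\|b\|_{H^1}=1$. Put $G=(M-\Delta)^{-1}$, $V=L+\Delta$, $K=G^{1/2}VG^{1/2}$ and $K'=G^{1/2}L'_bG^{1/2}$.

Let $\|u\|=1$ and $t=\ip{u,G^{-1}u}^{1/2}$, so that $t\ge r$. Take $N\in[t,2t]$. Sobolev's inequality gives $\|D_Nu-\nabla u\|\lesssim rt^\kappa$ and $\||u|^2\|_{H^\kappa}\lesssim t^{1+\kappa}$. Also $\|w_N\tilde F_N\|\lesssim\log^2t$. Lemma~\ref{l:form} then yields
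\[
|\ip{u,Vu}|\lesssim rt^{1+3\kappa},\qquad|\ip{u,L'_bu}|\lesssim t^{1+3\kappa}.
\]
By \eqref{e:schatten} with $\theta=\frac12(1-3\kappa)$ we get $\|K\|_{\rm op}\le\frac12$, $\|K\|_{S_3}\lesssim rM^{-0.15}$ and $\|K'\|_{S_3}\lesssim M^{-0.15}$. Hence
\[
\Tr\big((L+M)^{-1}L'_b\big)=\Tr\big((1+K)^{-1}K'\big)=\Tr K'-\Tr KK'+O(r^{0.65}).
\]

For a real function $f$ on edges define Hermitian operators by $\ip{u,J[f]u}=-2\ip{f,j_0(u)}$, where $j_0$ is the current for $A=0$, and $\ip{u,T[f]u}=\ip{f,\re(\bar u(e_-)u(e_+))}$. Then
\[
D_A^*D_A=-\Delta+J[\e^{-1}\sin\lambda\e A]+T[2\e^{-2}(1-\cos\lambda\e A)],\qquad T[1]=2+\tfrac{\e^2}2\Delta .
\]
We have $\|A\|_\infty\lesssim\e^{-2\kappa}$ and $\|b\|_\infty\lesssim\log\frac1\e$. Taylor expansion gives
\[
V=\lambda J[A]+T[\lambda^2A^2+\tfrac12\Ce]+V_1,\qquad L'_b=\lambda J[b]+T[2\lambda^2Ab]+V_2,
\]
with $\|G^{1/2}V_1G^{1/2}\|_{S_2}+\|G^{1/2}V_2G^{1/2}\|_{S_1}\lesssim\sqrt\e$. Since $\|\cdot\|_{S_2}\le\e^{-1/3}\|\cdot\|_{S_3}$, the operators $V_1,V_2$ contribute $O(1)$ to $\Tr K'-\Tr KK'$.

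The mixed traces $\Tr(GJGT)$ vanish, since $G$ and $T$ are symmetric matrices and $J$ is antisymmetric. In Fourier variables,
\[
\|G^{1/2}T[f]G^{1/2}\|^2_{S_2}\lesssim\sum_k|\hat f(k)|^2\sum_pG(p)G(p+k)\lesssim M^{\kappa-1}\|f\|_{H^{-\kappa}}^2 .
\]
By \eqref{e:good}, $\|\lambda^2A^2+\frac12\Ce\|_{H^{-\kappa}}\lesssim r^2$ and $\|Ab\|_{H^{-\kappa}}\lesssim r$. So the term $\Tr(GTGT)$ is $O(r^{3\kappa})$.

There remains $\lambda^2\Tr(GT[2Ab])-\lambda^2\Tr(GJ[A]GJ[b])$. This bilinear form in $(A,b)$ has the Fourier multiplier $\lambda^2\mathcal P(k)$, where
\[
\mathcal P_{jl}(k)=\sum_p\Big(\partial_j\partial_l\omega(p)G(p)-\partial_j\omega(p+\tfrac k2)\,\partial_l\omega(p+\tfrac k2)\,G(p)G(p+k)\Big).
\]
At $k=0$ this is a Riemann sum for $\partial_j\partial_l\log(M+\omega)$, whose integral over a period vanishes. This is the Ward identity. The third derivatives of $\log(M+\omega)$ are $O(G^{3/2})$, so $|\mathcal P(0)|\lesssim M^{-1/2}$.

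Put $s=G(p)^{-1/2}$ and $s'=G(p+k)^{-1/2}$. The second summand is always $O(s^{-2}+s'^{-2})$. If $|k|\le s/2$, it differs from its value at $k=0$ by $O(|k|s^{-3})$. Otherwise $s,s'\le3|k|$. In both cases the difference is $O(|k|^{1/2}(s^{-5/2}+s'^{-5/2}))$. Thus $|\mathcal P(k)|\lesssim(1+|k|)^{1/2}M^{-1/4}$, and the remaining term is $O(M^{-1/4}\|A\|_{H^{-1/2}})=O(r^{1/4})$.
\end{proof}

Let $U(A)=-\log\det\hat L_A$, and let $U_*$ be a median of $U$ under $\gamma$. The sets $\CG_\pm=\CG\cap\{\pm(U-U_*)\ge0\}$ have measure at least $\frac14$. Define the gauge invariant function
\[
r=r(A)=2+\max_\pm\inf_{Z\in\CG_\pm}\|d(A-Z)\|.
\]
Then $A^c$ has size $r(A)$, and $\int e^{r^2/4}\dd\gamma\le C$ by \eqref{e:iso}.

\begin{proposition}\label{p:det}
For all $A$ we have $U(A)\le U_*+Cr^{7/4}$. If $r\le\e^{-\kappa}$, then also $U(A)\ge U_*-Cr^3$.
\end{proposition}

\begin{proof}
Write $A=A^c=Z+h$ with $Z\in\CG$ and $\|dh\|\le r$. Take $M=C_0r^3$ if $r\le\e^{-\kappa}$, and $M=r^{4/\kappa}$ otherwise. Split $U=U_1+\Tr\Upsilon(L)$, where
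\[
U_1=\Tr\big(\log(L+2M)-2\log(L+M)\big),\qquad\Upsilon(\ell)=\log\frac{(\ell+M)^2}{\max(\ell,\delta)(\ell+2M)} .
\]
We have $|U_1(A)-U_1(Z)|\lesssim r^{7/4}$. In the first case this follows by integrating Lemma~\ref{l:ward} along $Z+sh$. In the second case the difference is $O(1)$, since $M\ge\e^{-4}$ and $L$ has $\e^{-2}$ eigenvalues of size $O(\e^{-2})$.

For $\ell\ge\delta$ the function $\Upsilon$ coincides with the convex decreasing function
\[
\Upsilon_0(\ell)=\int_0^\infty e^{-t\ell}(1-e^{-tM})^2\,\frac{\mathrm dt}t,\qquad-\Upsilon_0'(\ell)=\frac{2M^2}{\ell(\ell+M)(\ell+2M)} .
\]
Take $N\asymp M^{6/\kappa}$ and $\Lambda=C\log M$ with $C$ large. Corollary~\ref{c:spec} gives $L+\Lambda\ge(1-M^{-2})(1+D_N^*D_N)$ and $\ell_k+\Lambda\gtrsim k$. There are $O(\Lambda)$ eigenvalues below $\Lambda$, and for these $\Upsilon(\ell_k)$ and $\Upsilon_0(\ell_k+\Lambda)$ are both $O(\log M)$. For the others the two differ by $O(\Lambda\min(1/k,M/k^2))$. Therefore
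\[
\Tr\Upsilon(L)=\Tr\Upsilon_0(L+\Lambda)+O(\log^2M),
\]
for $L=L_A$ and likewise for $L=L_Z$. For both operators the diamagnetic inequality gives
\[
0\le\Tr\Upsilon_0(L+\Lambda)\le\Tr\Upsilon_0\big((1-M^{-2})(1-\Delta)\big)=\Tr\Upsilon_0(1-\Delta)+O(1)\lesssim M .
\]
Choosing $Z\in\CG_+$ proves the second claim.

For the first claim choose $Z\in\CG_-$, and let $e_p$ be the plane waves. The average of $\ip{e_p,L_Ze_p}$ and $\ip{e_{-p},L_Ze_{-p}}$ is at most $\omega(p)+\lambda^2\|Z\|^2+\Ce\le\omega(p)+C$. By Jensen's inequality,
\[
\Tr\Upsilon_0(L_Z+\Lambda)\ge\sum_p\Upsilon_0(\omega(p)+\Lambda+C)\ge\Tr\Upsilon_0(1-\Delta)-C\log^2M .
\]
Hence $U(A)-U(Z)\lesssim r^{7/4}+\log^2M$.
\end{proof}

\section{Volume growth of the reversible measure}

The closed gauge fields with values in $\frac{2\pi}{\lambda\e}\mathbf Z$ form a lattice of full rank in the space of closed fields. They act as gauge transformations with $g=1$. Let $\CM$ be the quotient of the configuration space by this lattice. It is a flat manifold, on which $A^\cl$ ranges over a compact torus. The process \eqref{e:langevin} on $\CM$ is reversible for the measure with density $\exp(-\|dA\|^2-\ip{\phi,L\phi})$.

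Let $\Q$ be the following probability measure on $\CM$. The field $A^\perp$ has law $\gamma$, and $A^\cl$ is independent and uniform. Given $A$, the field $\phi$ has density proportional to $e^{-\ip{\phi,\hat L\phi}}$. We normalize the reversible measure as
\begin{equation}\label{e:mu}
\mu=\exp\big(U(A)-U_*+\ip{\phi,(\hat L-L)\phi}\big)\,\Q .
\end{equation}

Define the gauge invariant sets
\[
\CK_n=\{x:\|x^c\|_{\CC^{-\beta}}\le n\},\qquad\CK=\{x:\|\phi^c\|_{H^{-\kappa}}\le1\}.
\]
Mollifying $4+\dist(\cdot,\CK)$ with a radial kernel, we obtain a smooth, gauge invariant, $1$-Lipschitz function $\rho$ with $3\le\rho-\dist(\cdot,\CK)\le5$. Let $\Pi=\mathbf 1_{L<\delta}$.

\begin{lemma}\label{l:rho}
For all $x=(A,\phi)$ and all $v$,
\begin{equation}\label{e:rho}
\rho\le5+\|v\|+\|\phi^c-v\|^2_{H^{-\kappa/2}},\qquad\|\Pi\phi\|\le\rho+C(\rho r^2)^{2\kappa}.
\end{equation}
In particular $\rho(x)\le(3+\|g\cdot x\|_{\CC^\alpha})^C$ for every $g$.
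\end{lemma}

\begin{proof}
Let $s=\|\phi^c-v\|_{H^{-\kappa/2}}$, and split $\phi^c-v$ at the frequencies where $(1+\omega)^{\kappa/4}=s$. The high part has $H^{-\kappa}$ norm at most $1$, and the low part has $L^2$ norm at most $s^2$. This proves the first bound. With $v=0$ and \eqref{e:coulomb} it gives the last claim.

For the second bound let $x=x^c$, and take $x'\in\CK$ with $\|x-x'\|\le\rho$. By \eqref{e:coulomb}, $\phi'=g\psi$ with $\|\psi\|_{H^{-\kappa}}\le1$ and $\|g\|_{H^1}\lesssim\rho$. A unit vector $u\in\operatorname{Ran}\Pi$ has $\|u\|_{H^1}\lesssim r^2$ by \eqref{e:H1}. Thus $\|\bar gu\|=1$ and $\|\bar gu\|_{H^{1/2}}\lesssim\rho r^2$. By interpolation, $|\ip{u,\phi}|\le\rho+\|\bar gu\|_{H^\kappa}\le\rho+C(\rho r^2)^{2\kappa}$.
\end{proof}

\begin{proposition}\label{p:volume}
Let $S_0=(a+\delta)\rho^2\log\rho$. For every Borel set $\mathcal A$,
\begin{equation}\label{e:volume}
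\int_{\mathcal A}e^{-S_0}\dd\mu\le C\,\Q(\mathcal A)^{1/2}.
\end{equation}
Moreover
\begin{equation}\label{e:tails}
\mu(\rho\le R)\le Ce^{R^3},\qquad\mu(\{\rho\le R\}\setminus\CK_n)\le Ce^{R^3-cn^{2/3}},
\end{equation}
and $cn^2\le\mu(\CK_n)<\infty$ for $n\ge C$.
\end{proposition}

\begin{proof}
By \eqref{e:weyl} and \eqref{e:rho},
\[
\ip{\phi,(\hat L-L)\phi}\le(\delta-\ell_1)_+\|\Pi\phi\|^2\le(a+\tfrac\delta2)\rho^2\log r+C\rho^2+Cr .
\]
We have $\rho^2\log r\le\rho^2\log\rho+\rho r$. By Proposition~\ref{p:det}, the density in \eqref{e:mu} is therefore at most $C\exp(S_0+r^2/8)$. Cauchy--Schwarz gives \eqref{e:volume}.

By \eqref{e:H1}, the conditional covariance of $\phi^c$ under $\Q$ is at most $Cr^4(1-\Delta)^{-1}$. So $r^{-2}\|\phi^c\|_{\CC^{-\beta}}$ has Gaussian tails, as for the free field. Also $\|A^c\|_{\CC^{-\beta}}\lesssim r$. Hence $\Q(\CM\setminus\CK_n)\le Ce^{-cn^{2/3}}$, and \eqref{e:tails} follows. As $\rho$ is bounded on $\CK_n$, this set has finite measure.

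Testing with the constant function gives $\ell_1\le\lambda^2(\|A^\perp\|^2-\E\|A^\perp\|^2)+C$. The bracket is a sum of independent centred terms, one for each real Fourier mode, with bounded total variance. The sum of the subtracted means diverges as $\e\to0$. Requiring a large fixed number of modes to be small therefore gives $\Q(\ell_1\le0,\ r\le C)\ge c$.

On this event $U\ge U_*-C$. Write $\phi^c=zu_1+\phi'$, with $u_1$ a unit ground state and $\phi'\perp u_1$. Then $\|u_1\|_{\CC^{-\beta}}\le C$, and $\|\phi'\|_{\CC^{-\beta}}\le C$ with conditional $\Q$-probability at least $\frac12$. Under $\mu$ the variable $z\in\mathbf C$ has density at least $c\,e^{-\ell_1|z|^2}\ge c$. Hence $\mu(\CK_n)\ge cn^2$.
\end{proof}

Fix $n_0$ such that $\mu(\CK_{n_0})\ge1$, and let $\nu$ be $\mu$ conditioned on $\CK_{n_0}$. Thus $\nu\le\mu$. We start \eqref{e:langevin} from $\nu$, apply to the whole path the gauge transformation that takes $x_0$ to $x_0^c$, and let $X^\e$ be the DeTurck transform of the result. The initial law in Proposition~\ref{p:lattice} is the law of $x^c_0$. Note that $X^\e_t$ is gauge equivalent to $x_t$, and that the law of $x_t$ is at most $\mu$ for every $t$. We write $\rho_t=\rho(x_t)$.

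\section{Time reversal and the upper bound}

\subsection{An inequality along paths}

For a vector field $Y$ on $\CM$ let $\dv_\mu Y=\dv Y+Y\cdot\nabla\log\mu$, where $\mu$ also denotes the density. We consider locally bounded fields whose distributional divergence is locally bounded.

\begin{lemma}\label{l:reversal}
Suppose that the law of $x_0$ is at most $\mu$, and that $S:\CM\to(-\infty,\infty]$ satisfies $\int e^{-S}\dd\mu\le C$. Let $\CY$ be a vector field and $\CV\ge0$, $\CE\ge1$ be functions such that, almost everywhere,
\begin{equation}\label{e:hardy}
\dv_\mu\CY\ge2\CV-\CE,\qquad|\CY|^2\le\CV+\CE,\qquad\text{and}\quad\int(\CE-1)^2\dd\mu\le C .
\end{equation}
Let $\ff$ be locally Lipschitz with primitive $\FF$. Put $I_t=\int_0^t\CV(x_s)\dd s$ and $J_t=\int_0^t\ff(\rho_s)^2\dd s$. Then for $\vartheta\in[0,2]$ and all $t$,
\begin{equation}\label{e:master}
\vartheta I_t+(2-\vartheta)\big(2\FF(\rho_t)-2\FF(\rho_0)-J_t\big)\le S(x_t)+C\big(\vartheta I_t+(2-\vartheta)J_t\big)^{2/3}+\Xi_t .
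\end{equation}
Here $\Xi=\Xi'+\Xi''$, where $\Xi'\ge0$ with $\E e^{\Xi'_t}\le C$, and $\Xi''\ge1$ is nondecreasing with $\E(\Xi''_t)^2\le C(1+t)^2$. The constants do not depend on $\ff$.
\end{lemma}

\begin{proof}
Let $\PP_\mu$ be the $\sigma$-finite law of the process started from $\mu$. It is invariant under reversal of time on $[0,t]$. For smooth compactly supported $Y$, the Stratonovich integral
\[
\int_0^tY\circ\mathrm dx=\int_0^tY\cdot\mathrm dW+\frac12\int_0^t\dv_\mu Y\dd s
\]
changes sign under the reversal. Hence $\int Y\cdot\mathrm dW+\int\dv_\mu Y\dd s$ is minus the martingale $\int Y\cdot\mathrm dW$ of the reversed path. Conditioning on $x_t$ under $\PP_\mu$, and using $\PP\le\PP_\mu$, we get
\begin{equation}\label{e:exp}
\E\exp\Big(\int_0^tY\cdot\mathrm dW+\int_0^t\big(\dv_\mu Y-\tfrac12|Y|^2\big)\dd s-S(x_t)\Big)\le\int e^{-S}\dd\mu .
\end{equation}
The law of $x_s$ is absolutely continuous. So \eqref{e:exp} extends to our class of fields by cutoff, mollification and Fatou's lemma.

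Take $Y=\vartheta\CY+(2-\vartheta)\nabla\FF(\rho)$, and let $\Xi'_t$ be the positive part of the exponent. We have $\frac12|Y|^2\le\vartheta|\CY|^2+(2-\vartheta)\ff(\rho)^2$. By It\^o's formula,
\[
\int_0^t\dv_\mu\nabla\FF(\rho)\dd s=2\FF(\rho_t)-2\FF(\rho_0)-2\int_0^t\nabla\FF(\rho)\cdot\mathrm dW .
\]
So the left side of \eqref{e:master} is at most $S(x_t)+\Xi'_t+4\int_0^t\CE\dd s+|M_t|$. Here $M$ is a continuous local martingale with $\ip M_t\le2\vartheta I_t+2(2-\vartheta)J_t+4\int_0^t\CE\dd s$. By a time change to Brownian motion, $\sup_t(|M_t|-\ip M_t^{2/3})$ has a universally bounded second moment. Finally $\E\,\CE(x_s)^2\le C$. Collecting these terms in $\Xi''$ proves the lemma.
\end{proof}

We will use the elementary inequality
\begin{equation}\label{e:xlogx}
(y+z)\log(y+z)\le(1+\delta)\,y\log y+Cz^2\qquad(y,z\ge1).
\end{equation}

\subsection{The upper bound}

The next lemma converts $L^2$ distances into H\"older bounds. Put $p=4/(|\alpha|-\beta)$.

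\begin{lemma}\label{l:interp}
Let $x=(A,\phi)$ and $n_1\ge1$. Suppose that $\|A^\cl\|_{\CC^{-\beta}}\le n_1$, and that $\dist(x,\CK_n)\le n^{-p}$ for all dyadic $n\ge n_1$. Then $\|x\|_{\CC^\alpha}\lesssim n_1^2$.
\end{lemma}

\begin{proof}
For such an $n$ write $x=x'+(h,u)$, with $x'\in\CK_n$ and $\|(h,u)\|\le2n^{-p}$. Let $\nabla\theta$ be the exact part of $h$, with $\theta$ of mean zero. As in \eqref{e:coulomb}, $\phi'=e^{-i\lambda\theta}g\,\phi'^c$ with $\|g\|_{\CC^{1/2}}\lesssim n$. Thus
\[
x=\big(A^\cl+A'^\perp,\ g\phi'^c\big)+\big(h^\perp,\ u+(e^{-i\lambda\theta}-1)g\phi'^c\big).
\]
The first term is $O(n^2)$ in $\CC^{-\beta}$. The second is $O(n^{2-p})$ in $H^{-1}$, since $\|e^{-i\lambda\theta}-1\|_{H^1}\lesssim n^{-p}$. Pairing $x$ with a test function at scale $s$ therefore gives $O(n^2s^{-\beta}+n^{2-p}s^{-2})$. For $n\asymp n_1s^{-2/p}$ this is $O(n_1^2s^\alpha)$.
\end{proof}

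\begin{proposition}\label{p:upper}
There is $a_+=a+O(\delta)$ with the following property. For each $\varsigma>0$ there is $K$ such that, with probability at least $1-\varsigma$, for all integers $T\ge1$ and all $s,t\le T$,
\[
\rho_t+\|X^\e_t\|_{\CC^\alpha}\le\exp(Ke^{a_+T}),\qquad|\rho_t-\rho_s|\le1\quad\text{if }|t-s|\le\exp(-Ke^{a_+T}).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{l:reversal} with $\CY=0$, $\CV=0$, $\vartheta=0$, $S=S_0$ and $\ff(\rho)=a\rho\log\rho$. Put $y_t=\rho_t^2\log\rho_t$. Then $4\FF(\rho_t)=2ay_t-a\rho_t^2$ and $\rho_0\le C$. So \eqref{e:master} gives
\begin{equation}\label{e:yJ}
y_t\le\big(\tfrac2a+O(\delta)\big)J_t+C\Xi_t .
\end{equation}
We have $\dot J\le\frac{a^2}2y\log y$. With \eqref{e:xlogx} it follows that $\frac{\mathrm d}{\mathrm dt}\log(e+J)\le a_+\log(e+J)+C\Xi^2$. Hence
\[
\log(e+J_t)\le e^{a_+t}\Big(1+C\int_0^\infty e^{-a_+s}\Xi_s^2\dd s\Big),
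\]
and the integral has bounded expectation. Put $R_T=\exp(Ke^{a_+T})$. By \eqref{e:yJ} and Markov's inequality, the event $\Omega=\{\rho_T\le R_T\text{ for all integers }T\ge1\}$ has probability at least $1-\varsigma/2$ if $K$ is large.

Fix $T$. Subtracting It\^o's formula for the reversed path from that for the forward path gives the Lyons--Zheng decomposition
\begin{equation}\label{e:LZ}
2f(x_t)-2f(x_s)=M_t-M_s+\hat M_{T-t}-\hat M_{T-s}.
\end{equation}
Here $M=\int\nabla f\cdot\mathrm dW$, and $\hat M$ is the same functional of the reversed path. Suppose an event has conditional probability at most $q$ given $x_T$ under $\PP_\mu$. By \eqref{e:tails}, its intersection with $\Omega$ has $\PP$-probability at most $Ce^{R_T^3}q$. The exponential martingale inequality therefore shows that, for $1$-Lipschitz $f$ and $\tau\le T$,
\begin{equation}\label{e:modulus}
\PP\Big(\Omega,\ \sup_{s,t\le T,\ |t-s|\le\tau}|f(x_t)-f(x_s)|>u\sqrt\tau\Big)\le C\frac T\tau\,e^{R_T^3-cu^2}.
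\end{equation}
Nonsmooth $f$ are covered by uniform approximation.

We draw three conclusions on $\Omega$. First take $f=\rho$, $\tau=T$ and $u=R_T^2$. This gives $\sup_{t\le T}\rho_t\le R_T^3$, outside an event of probability $Ce^{R_T^3-cR_T^4}$.

Second, for dyadic $n\ge R_T^{20}$ take $\tau=n^{-2p-2}$ and $u=n$, with $f=\rho$ and with $f=\dist(\cdot,\CK_n)$. Apply also \eqref{e:tails} with $R=R_T^3$ at the times in $\tau\mathbf N\cap[0,T]$. We discard an event of probability at most $CTn^{2p+2}\exp(R_T^9-cn^{2/3})$. Outside it, $\dist(x_t,\CK_n)\le n^{-p}$ for all $t\le T$, and $\rho$ varies by at most $1$ on intervals of length $\tau$.

Third, $\nabla\dv B=\Delta B^\cl$, so that
\[
B^\cl_t=B_0^\cl+\int_0^te^{(t-s)\Delta}\dd A^\cl_s .
\]
By \eqref{e:LZ} for the coordinates of $A$, the integral is the average of two processes. Each solves the linear stochastic heat equation projected on closed fields, one under $\PP$ and the other under $\PP_\mu$ given $x_T$. For such a process, $T^{-1}\sup_{t\le T}\|\cdot\|_{\CC^{-\beta}}$ has Gaussian tails uniformly in $\e$ and $T$. Hence $\sup_{t\le T}\|B_t^\cl\|_{\CC^{-\beta}}\le R_T^3$, outside an event of probability $Ce^{R_T^3-cR_T^4}$.

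For large $K$ the discarded probabilities sum, over $n$ and $T$, to less than $\varsigma/2$. Lemma~\ref{l:interp} then gives $\|X^\e_t\|_{\CC^\alpha}\lesssim R_T^{40}$ for $t\le T$. It remains to enlarge $K$.
\end{proof}

This proves the first half of \eqref{e:two-sided}, and with it part (1) of Theorem~\ref{t:main}.

\section{The lower bound}

Let $L_-=\max(-L,0)$. The vector field $(0,L_-\phi)$ is locally Lipschitz and
\begin{equation}\label{e:Y0}
\dv_\mu(0,L_-\phi)=2\Tr L_-+2\|L_-\phi\|^2 .
\end{equation}
So it satisfies \eqref{e:hardy} with $\CV=\|L_-\phi\|^2$. We will add a field whose divergence is very large unless the gauge field has the fluctuations of a field of mass $|\lambda\phi|$.

\begin{proposition}\label{p:key}
There are $a_1=a+O(\delta)$, numbers $R_\e\to\infty$ as $\e\to0$, and $\CY,\CV,\CE$ satisfying \eqref{e:hardy}, such that
\[
\int_{\{\rho\le R_\e\}}\exp\Big(-\rho\sqrt{\CV}+\frac{a_1}2\rho^2\Big)\dd\mu\le C .
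\]
\end{proposition}

\subsection{The entropy of a massive gauge field}

We begin with a statement on $\R^2$, for mass one.

\begin{lemma}\label{l:packets}
There are $l>0$, finitely many real $f_k\in C_c^\infty((0,l)^2)$ of mean zero, and $\chi_k\in C_c^\infty(\R)$ with the following properties. The functions $e_k=(1-\Delta)f_k$ are orthonormal. If $\sigma_k=\ip{e_k,-\Delta f_k}$ and $y$ is a centred Gaussian of variance $\frac12$, then
\[
\prod_k\E\exp\big(-\sigma_k\chi_k'(y)+2y\chi_k(y)\big)\le\exp\Big(-(1-\delta)\frac{l^2}{8\pi}\Big).
\]
\end{lemma}

\begin{proof}
For $\sigma\in(0,1)$ and $\chi(y)=-\frac12(\sigma^{-1}-1)y$, the expectation equals $e^{-\iota(\sigma)}$, where $\iota(\sigma)=\frac12(\sigma-1-\log\sigma)$. By dominated convergence a wide cutoff of $\chi$ changes this arbitrarily little. So it suffices to arrange $\sum_k\iota(\sigma_k)>(1-\delta)l^2/8\pi$.

Fix $u>0$ and let $l\to\infty$. The real $l$-periodic trigonometric polynomials with frequencies $|p|^2\le u$ form a space of dimension $(1+o(1))ul^2/4\pi$. On it,
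\[
\sigma(f):=\frac{\ip{(1-\Delta)f,-\Delta f}}{\|(1-\Delta)f\|^2}\le\frac u{1+u}.
\]
Let $\zeta\in C_c^\infty((0,l)^2)$ have bounded derivatives and equal $1$ at distance more than $1$ from the boundary. The form $\|(1-\zeta)f\|^2_{H^2}$ has trace $O(l)$ on our space. So it is at most $l^{-1/2}\|f\|^2$ on a subspace of codimension $O(l^{3/2})$. Multiply this subspace by $\zeta$ and impose mean zero. We get a space of test functions of dimension $(1+o(1))ul^2/4\pi$ on which $\sigma\le\frac u{1+u}+o(1)$.

Add these spaces for $u$ in a fine finite grid, and let $(f_k)$ diagonalize the two quadratic forms on the sum. The function $\iota$ is positive and decreasing on $(0,1)$. By the min-max principle, for large $l$ the quantity $l^{-2}\sum\iota(\sigma_k)$ is bounded below, up to an arbitrarily small error, by
\[
\frac1{4\pi}\int_0^\infty\iota\Big(\frac u{1+u}\Big)\dd u=\frac1{8\pi}\Big[u\log\Big(1+\frac1u\Big)\Big]_0^\infty=\frac1{8\pi}.\qedhere
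\]
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:key}]
We work at a dyadic level $R\ge R_*$, where $R_*$ is a large constant, and take $\e$ small depending on $R$. We let $R_\e$ grow so slowly that this is allowed for all $R\le R_\e$. The sign $\lessapprox$ denotes a bound up to a constant times a power of $\log R$. In Steps 1--4 we work in the Coulomb gauge and assume $r\le2R\log R$.

\medskip\noindent\emph{Step 1: the vector fields.}
Divide $\T^2$ into equal dyadic squares $Q$ of side $\asymp R^{-\kappa}$. A number $m\in R^{1-\kappa}\mathbf N$ is \emph{admissible} if $R/\log R\le m\le R\log^3R$. For admissible $m$, fill $Q$, up to a fraction $o(1)$ of its area, with disjoint boxes of side $l/m$. In a box with corner $x_0$ place the functions $m^{-1}f_k(m(\cdot-x_0))$ of Lemma~\ref{l:packets}, restricted to the centres of plaquettes. Call the resulting functions $f_i$, and the corresponding cutoffs $\chi_i$. Using the lattice Laplacian, put
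\begin{gather*}
e_i=(m^2-\Delta)f_i,\qquad\sigma_i=\ip{e_i,-\Delta f_i},\qquad y_i=\ip{e_i,dA},\\
f_{Q,m}=\sum_i\chi_i(y_i)f_i,\qquad\CZ_{Q,m}=\sum_i\big(\sigma_i\chi_i'(y_i)-2y_i\chi_i(y_i)\big).
\end{gather*}
If $m$ is not admissible, both sums are zero.

A \emph{profile} is a family $\bm=(m_Q)$ of numbers in $R^{1-\kappa}\mathbf N$, viewed as a step function on $\T^2$. Put $f_\bm=\sum_Qf_{Q,m_Q}$ and $\CZ_\bm=\sum_Q\CZ_{Q,m_Q}$. With $b=d^*f_\bm$ and $\Gamma=R(L+R)^{-1}$, define
\[
Y_\bm=\big(b,\ -\tfrac12(L+R)^{-1}L'_b\phi\big).
\]
Since $\dv b=\sum\sigma_i\chi_i'(y_i)$, direct differentiation gives
\begin{equation}\label{e:divY}
\dv_\mu Y_\bm=\CZ_\bm+2\ip{\bm^2f_\bm,dA}-\Tr\big((L+R)^{-1}L'_b\big)-\re\ip{\Gamma\phi,L'_b\phi}.
\end{equation}

We choose the profile according to $\phi$. Let $P$ be the projection on frequencies $|p|\le R^4$, and put
\[
\bar m_Q=|\lambda|\,|Q|^{-1/2}\|P\phi\|_{L^2(Q)},\qquad\theta_\bm=\prod_Q\big(1-R^{\kappa-1}|m_Q-\bar m_Q|\big)_+ .
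\]
Then $\sum_\bm\theta_\bm=1$ and $\sum_\bm|\nabla_\phi\theta_\bm|\lesssim R^{4\kappa-1}$. A profile is \emph{active} if $\theta_\bm>0$. Set $Y_R=\sum\theta_\bm Y_\bm$ and $\CZ_R=\sum\theta_\bm\CZ_\bm$.

\medskip\noindent\emph{Step 2: bounds on $L'_b$.}
Let $f$ be any $f_\bm$ or $f_{Q,m}$, and let $b=d^*f$. Then $\|f\|_\infty\lessapprox R^{-1}$, $\|b\|_\infty\lessapprox1$ and $\|\nabla b\|_\infty\lessapprox R$. Take $N\asymp R^{1+\kappa/4}$. By Corollary~\ref{c:spec}, $\|D_Nu\|\lessapprox\|u\|_A$ and $\|u\|_{L^4}^2\lessapprox\|u\|\|u\|_A$. So \eqref{e:current} and \eqref{e:curl} give
\begin{gather}
|\ip{u,L'_bu}|\lessapprox\|u\|\,\|u\|_A,\label{e:L1}\\
\big|\ip{u,L'_bu}-2\lambda^2\ip{f\tilde F_N,|u|^2}\big|\lessapprox R^{-1}\|u\|_A^2+R^{-\kappa/4}\|u\|_{L^4}^2,\qquad\|f\tilde F_N\|\lessapprox R^{\kappa/4}.\label{e:L2}
\end{gather}
Put $K_b=\hat L^{-1/2}L'_b\hat L^{-1/2}$. By \eqref{e:L1}, \eqref{e:schatten} and \eqref{e:weyl}, $\|K_b\|_{S_4}\lessapprox1$. Also $\|\hat L^{-1/2}\|_{S_4}\lessapprox1$ and $\|\Gamma\|_{S_4}\lessapprox R^{1/4}$. Let $O_b$ be the Hermitian part of $\Gamma K_b$. By H\"older's inequality,
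\begin{equation}\label{e:HS}
\|O_b\|_{S_2}\lessapprox R^{1/4},\qquad\|(L+R)^{-1}L'_b\hat L^{-1/2}\|_{S_2}\lessapprox1 .
\end{equation}
Note that $\re\ip{\Gamma\phi,L'_b\phi}=\ip{\hat L^{1/2}\phi,O_b\hat L^{1/2}\phi}$.

We have $\Tr((L+R)^{-1}L'_b)+\Tr O_b=\Tr(q(L)L'_b)$, where $q(\ell_k)=1/\ell_k$ if $\ell_k\ge\delta$, and $q(\ell_k)=O(1)$ otherwise. Let $M=C_0(2R\log R)^3$. Evaluating in an eigenbasis with \eqref{e:L1}, we see that replacing $q(L)$ by $(L+M)^{-1}$ costs
\[
\lessapprox\sum_k\frac M{\hat\ell_k^{1/2}(\hat\ell_k+M)}\lessapprox R^{3/2}.
\]
Lemma~\ref{l:ward} then gives
\begin{equation}\label{e:traces}
\big|\Tr((L+R)^{-1}L'_b)+\Tr O_b\big|\lessapprox R^{7/4}.
\end{equation}

\medskip\noindent\emph{Step 3: splitting the scalar field.}
Given $A$, let $\CG_A$ be the set of $\psi$ such that $\|\psi\|_{H^{-\kappa/2}}\le\log R$ and, for every $b=d^*f_{Q,m}$,
\[
\big|\re\ip{\Gamma\psi,L'_b\psi}-\Tr O_b\big|+\|O_b\hat L^{1/2}\psi\|+\|(L+R)^{-1}L'_b\psi\|\le R^{1/3}.
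\]
Under $\Q(\cdot\,|A)$ the first norm has second moment $\Tr((1-\Delta)^{-\kappa/2}\hat L^{-1})\lesssim\sum_kk^{-\kappa/2}/\hat\ell_k\lesssim\log R$. The other quantities have second moments $\lessapprox R^{1/2}$ by \eqref{e:HS}. There are $\lessapprox R^{3\kappa}$ admissible pairs $(Q,m)$. Hence $\Q(\CG_A|A)\ge\frac12$.

Write $\phi=\psi+v$ with $\psi\in\CG_A$ and $\tilde r_R:=\|v\|_A$ minimal. Put $\tilde r_R=0$ if $r>2R\log R$. By \eqref{e:iso}, $\Q(\tilde r_R>t)\le2e^{-t^2/2}$. Summing the bounds on $\psi$ over the $O(R^{2\kappa})$ squares, and using \eqref{e:divY} and \eqref{e:traces}, we get for every profile
\begin{gather}
|Y_\bm|\lessapprox R^{1/2}+R^{-1/2}\tilde r_R,\label{e:normY}\\
\big|\dv_\mu Y_\bm-\CZ_\bm-2\ip{\bm^2f_\bm,dA}+\re\ip{\Gamma v,L'_bv}\big|\lessapprox R^{7/4}+R^{1/2}\tilde r_R .\label{e:divY2}
\end{gather}

\medskip\noindent\emph{Step 4: the mass term.}
Suppose that $\tilde r_R\le R\log R$ and that $\bm$ is active. We show that the last two terms on the left of \eqref{e:divY2} nearly cancel.

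By \eqref{e:H1}, $\||v|\|_{H^1}^2\lesssim R^2\log^3R$ and $\|v\|_{H^1}\lessapprox R^3$. Hence $\|P\phi-v\|\lessapprox R^{2\kappa}$. Poincar\'e's inequality for $|v|$ on each square gives $\|\bm-|\lambda v|\|\lessapprox R^{1-\kappa}$. On the union $\mathcal D$ of the squares where $m_Q$ is admissible, $\bm$ and $v$ are both $\lessapprox R$ in $L^6$. Interpolating between $L^2$ and $L^6$, we get
\begin{equation}\label{e:profile}
\|\bm^2-\lambda^2|v|^2\|_{L^2(\mathcal D)}\le\|\bm-|\lambda v|\|_{L^3(\mathcal D)}\|\bm+|\lambda v|\|_{L^6(\mathcal D)}\lessapprox R^{2-\kappa/2}.
\end{equation}
Since $\|v\|_{L^4}^4\lesssim R^4\log^5R$, the integral of $\bm^2$ outside $\mathcal D$ is $O(R^2/\log R)$. By \eqref{e:rho}, $\rho\le\|v\|+5+\log^2R$. Consequently
\begin{equation}\label{e:mass}
\mathcal I(\bm):=\frac1{8\pi}\int_{\mathcal D}\bm^2\ge\frac a2\rho^2-\delta R^2 .
\end{equation}

Let $v'=v-\Gamma v=L(L+R)^{-1}v$. Then $\|v'\|\lessapprox R^{1/2}$ and $\|v'\|_A\lessapprox R$, so $\|v'\|_{L^4}\lessapprox R^{3/4}$. By \eqref{e:L2}, the form $L'_b$ is $\lessapprox$ the square of the norm $R^{-1/2}\|\cdot\|_A+R^{\kappa/8}\|\cdot\|_{L^4}$. Polarization gives $|\ip{v',L'_bv}|\lessapprox R^{7/4+\kappa/4}$. Consider now the chain
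\[
\re\ip{\Gamma v,L'_bv},\quad\ip{v,L'_bv},\quad2\ip{\bm^2f_\bm,\tilde F_N},\quad2\ip{\bm^2f_\bm,F_N},\quad2\ip{\bm^2f_\bm,dA}.
\]
Consecutive members differ by $\lessapprox R^{2-\kappa/4}$. We have just shown this for the first pair. For the second pair it follows from \eqref{e:L2} and \eqref{e:profile}. For the third, use $|\tilde F_N-F_N|\lesssim\e^2F_N^2$. For the fourth, the difference is $2\ip{\bm^2\Delta f_\bm,w_N}$, which is $\lessapprox R^3/N$. The derivatives of the weights $\theta_\bm$ contribute $O(1)$ to $\dv_\mu Y_R$. Thus
\begin{equation}\label{e:divYR}
|\dv_\mu Y_R-\CZ_R|\le\tfrac\delta2R^2\qquad\text{if }\tilde r_R\le R\log R .
\end{equation}
For general $\tilde r_R$, \eqref{e:divY2} and \eqref{e:L1} give $|\dv_\mu Y_R|\lessapprox R^3+\tilde r_R^2$.

\medskip\noindent\emph{Step 5: assembling the levels.}
Let $\Theta_R$ be a product of fixed Lipschitz cutoffs, with values in $[0,1]$, of the three variables $\rho/R$, $r/(R\log R)$ and $\CZ_R/(\delta R^2)$. We choose them so that
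\begin{align*}
\Theta_R=1&\quad\text{if }R\le\rho\le2R,\ r\le R\log R,\ \CZ_R\ge2\delta R^2,\\
\Theta_R=0&\quad\text{unless }R/2<\rho<4R,\ r<2R\log R,\ \CZ_R>\delta R^2 .
\end{align*}
Along $Y_R$, the derivative of $r$ is $\lessapprox R$ and that of each $y_i$ is $\lessapprox1$. Each $\CZ_\bm$ is a sum of $\lessapprox R^2$ bounded Lipschitz functions of the $y_i$. With \eqref{e:normY} this gives $|Y_R\cdot\nabla\Theta_R|\lessapprox1+\tilde r_R/R$. Also $\|L_-\phi\|\lessapprox R$ where $\Theta_R>0$, by \eqref{e:weyl} and \eqref{e:rho}.

Summing over dyadic $R\in[R_*,R_\e]$, define
\begin{gather*}
\CY=(0,L_-\phi)+\sum_RR^{1/4}\Theta_R^2Y_R,\qquad\CV=\|L_-\phi\|^2+\frac\delta8\sum_R\Theta_R^2R^{9/4},\\
\CE=1+\sum_RR^5\tilde r_R^2\,\mathbf 1\{\rho\le4R,\ \tilde r_R>R\log R\}.
\end{gather*}
Extend these to $\CM$ by gauge covariance. The field $\CY$ is tangent to the slices on which $A^\cl$ is fixed, and is locally Lipschitz on them, uniformly in the slice. So its distributional divergence is the one computed on the slices.

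At most three levels contribute at each point. If $\tilde r_R\le R\log R$, then \eqref{e:divYR} and Young's inequality give
\[
\dv_\mu(R^{1/4}\Theta_R^2Y_R)\ge\tfrac\delta2\Theta_R^2R^{9/4}-\Theta_RR^{1/3}\ge\tfrac\delta4\Theta_R^2R^{9/4}-R^{-1}.
\]
By \eqref{e:normY}, such a level adds at most $\Theta_R^2R^2$ to $|\CY|^2$. If $\tilde r_R>R\log R$, its contributions to both sides are dominated by the corresponding term of $\CE$. With \eqref{e:Y0} this proves the two pointwise bounds in \eqref{e:hardy}. The bound on $\CE$ holds because, by \eqref{e:volume},
\begin{equation}\label{e:untame}
\mu\big(\rho\le4R,\ r\vee\tilde r_R>t\big)\le\exp(CR^2\log R-ct^2).
\end{equation}

\medskip\noindent\emph{Step 6: the integral.}
Put $a_1=(1-2\delta)(a-2\delta)-10\delta$. The region $\rho\le R_*$ contributes $O(1)$. Consider a shell $R\le\rho\le2R$. By \eqref{e:untame}, the part where $r\vee\tilde r_R>R\log R$ contributes at most $e^{-R^2}$. The same holds for the part where $\Theta_R=1$, by \eqref{e:volume}, since there $\rho\sqrt{\CV}\gtrsim R^{17/8}$.

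On the rest of the shell $\CZ_R<2\delta R^2$. So some active profile has $\CZ_\bm<2\delta R^2$, and it satisfies \eqref{e:mass}. We have $\hat L-L\le L_-+\delta\Pi$. By Proposition~\ref{p:det} and \eqref{e:rho}, the exponent in \eqref{e:mu} is at most
\[
Cr^{7/4}+\|L_-\phi\|\|\Pi\phi\|+\delta\|\Pi\phi\|^2\le\rho\sqrt{\CV}+2\delta\rho^2 .
\]
With respect to $\Q$, the integrand is therefore at most
\[
\exp\big((\tfrac{a_1}2+2\delta)\rho^2\big)\le e^{-\delta R^2}\sum_\bm\exp\big(-\CZ_\bm+(1-2\delta)\mathcal I(\bm)\big).
\]
In this sum we identify all non-admissible values, so it has $\exp(O(R^{2\kappa}\log R))$ terms.

Under $\Q$ the field $dA$ is a white noise of intensity $\frac12$ with its mean removed. Fix $R$ and $\bm$, and let $\e\to0$. The finitely many $y_i$ converge in law to independent Gaussians of variance $\frac12$, and the $\sigma_i$ converge to the numbers in Lemma~\ref{l:packets}. Since $\CZ_\bm$ is a bounded continuous function of these, the lemma gives $\int e^{-\CZ_\bm}\dd\Q\le2e^{-(1-2\delta)\mathcal I(\bm)}$ for small $\e$. The shell thus contributes at most $Ce^{-\delta R^2/2}$, which is summable over $R$.
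\end{proof}

\subsection{Escape to infinity}

We first show that the process leaves the region where $\rho$ is bounded.

\begin{lemma}\label{l:leave}
For all $R_0,\varsigma>0$ there is $T_0$ with the following property. For each small $\e$ there is $s_0\le T_0$ such that $\PP(\rho_s\le R_0)\le\varsigma$ for all $s\in[s_0,s_0+1]$.
\end{lemma}

\begin{proof}
Let $P_t$ be the semigroup of \eqref{e:langevin}. The law of $x_s$ has the gauge invariant density $p_s=P_sp_0\le1$ with respect to $\mu$. The function $s\mapsto\|p_s\|^2_{L^2(\mu)}$ is nonincreasing and at most $1$. So for integer $T_0$ there is $s_0\in[1,T_0]$ such that it drops by at most $2/T_0$ on $[s_0-1,s_0+1]$. Fix $s\in[s_0,s_0+1]$, and let $\operatorname{Var}(x)$ be the variance of $p_{s-1}$ under $P_1(x,\cdot)$. Then $\int\operatorname{Var}\dd\mu\le2/T_0$.

Apply Lemma~\ref{l:harnack} with $\varsigma=\frac12$. For $x,y\in\CK_n$, it shows that the laws $P_1(x,\cdot)$ and $P_1(y,\cdot)$, taken modulo gauge, dominate a common measure of mass $c_n>0$ independent of $\e$. Hence
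\[
c_n|p_s(x)-p_s(y)|^2\le2\operatorname{Var}(x)+2\operatorname{Var}(y).
\]
Let $\bar p\le1/\mu(\CK_n)$ be the mean of $p_s$ over $\CK_n$. Integrating gives $\int_{\CK_n}|p_s-\bar p|^2\dd\mu\le4/(c_nT_0)$. Therefore
\[
\PP(\rho_s\le R_0)\le\mu(\{\rho\le R_0\}\setminus\CK_n)+\frac{\mu(\rho\le R_0)}{\mu(\CK_n)}+\Big(\frac{4\mu(\rho\le R_0)}{c_nT_0}\Big)^{1/2}.
\]
By Proposition~\ref{p:volume} this is small if first $n$ and then $T_0$ are large.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{p:lattice}]
The upper bound is Proposition~\ref{p:upper}. By Lemma~\ref{l:rho}, it remains to show that $\log\log\rho_t\ge a_-t-K$ on $[0,T]$. Below, $K$ denotes constants that may depend on $\varsigma$ but not on $T$ or $\e$. We will discard a fixed number of events of probability $O(\varsigma)$.

Take $R_0$ large, to be fixed in terms of $\varsigma$, and let $s_0\le T_0$ be as in Lemma~\ref{l:leave}. Since $\rho\ge3$, we may move the origin of time to $s_0$. The new initial law is still at most $\mu$. On the event of Proposition~\ref{p:upper} we have $\rho\le R_1$ on $[0,1]$, for some $R_1$ independent of $T$ and $\e$. For small $\e$ we also have $\rho\le R_\e$ on $[0,T]$.

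Take $\CY,\CV,\CE$ from Proposition~\ref{p:key}, and put
\[
a_2=a_1-4\delta,\qquad\ff(\rho)=a_2\rho\log_+(\rho/R_1),\qquad\FF(\rho)=\int_0^\rho\ff .
\]
Then $\FF(\rho_0)=0$ and $2\FF(\rho)\ge\rho\ff(\rho)-\frac{a_2}2\rho^2$. We apply Lemma~\ref{l:reversal} twice, and write $\Xi$ for the sum of the two error processes. With $\vartheta=2$, $S=S_0$ and $y_t=\rho_t^2\log\rho_t$, it gives
\begin{equation}\label{e:Iy}
I_t\le\big(\tfrac a2+O(\delta)\big)y_t+C\Xi_t .
\end{equation}
Next take $\vartheta=1$, with $S=\rho\sqrt{\CV}-\frac{a_1}2\rho^2$ on $\{\rho\le R_\e\}$ and $S=\infty$ elsewhere. For $D=I-J$ and $t\le T$ we get
\[
D+2\delta\rho^2\le\rho\big(\sqrt{\CV}-\ff(\rho)\big)+C(I+J)^{2/3}+\Xi .
\]
If $D_t\ge0$, then $I+J\le2I$. By \eqref{e:Iy} we then have $C(I+J)^{2/3}\le\delta\rho^2+C\Xi$, and so
\begin{equation}\label{e:gap}
\sqrt{\CV}-\ff(\rho)\ge\delta\rho+(D-C\Xi)/\rho .
\end{equation}
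We claim that, at almost every $t\le T$ with $D_t\ge0$,
\begin{equation}\label{e:ode}
\dot D\ge\delta^2\rho^2+2\delta D-C\Xi^2 .
\end{equation}
If the right side of \eqref{e:gap} is nonnegative, this follows from $\dot D=\CV-\ff^2\ge(\sqrt{\CV}-\ff)^2$. Otherwise $\delta\rho^2+D\le C\Xi$, and it follows from $\dot D\ge-\ff^2\ge-C\rho^4$.

The constants in \eqref{e:ode} and in the moment bounds on $\Xi$ do not depend on $R_0$ or $R_1$. By Lemma~\ref{l:leave}, $\int_0^1\rho_s^2\dd s\ge R_0^2/2$ outside an event of probability $2\varsigma$. So we can fix $R_0$ such that, outside an event of probability $3\varsigma$,
\[
\delta^2\int_0^1e^{-2\delta s}\rho_s^2\dd s\ge1+C\int_0^\infty e^{-2\delta s}\Xi_s^2\dd s,
\]
with $C$ as in \eqref{e:ode}. In particular the last integral is at most $K$. On $[0,1]$ we have $J=0$, so $D\ge0$ there. Integrating \eqref{e:ode} and using continuity, we conclude that $I_t\ge D_t\ge e^{2\delta t}$ on $[1,T]$.

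Now $\dot I=\dot D+\ff^2\ge\ff^2-C\Xi^2$, and $\ff^2\ge(\frac{a^2}2-O(\delta))\,y\log y-K$. By \eqref{e:Iy} and \eqref{e:xlogx},
\[
\dot I\ge a_-I\log I-K\Xi^2\quad\text{on }[1,T],\qquad a_-=a-O(\delta).
\]
Divide by $I\log I$, use $I_t\ge e^{2\delta t}$ in the last term, and integrate. This gives $\log\log I_t\ge a_-t-K$ on $[1,T]$.

It remains to pass from $I$ to $\rho$ at every time. Outside an event of probability $O(\varsigma)$, both error processes satisfy $\int_0^\infty e^{\Xi'_s-s}\dd s\le K$ and $\Xi''_s\le K(1+s)^2$ for all $s$. Let $2\le t\le T$. By Proposition~\ref{p:upper}, $\rho$ varies by at most $1$ on $[t-\tau,t]$, where $\tau=\exp(-Ke^{a_+t})$. This interval contains a time $s$ with $\Xi_s\le Ke^{a_+t}$, after enlarging $K$. Applying \eqref{e:Iy} at $s$, we get
\[
(\rho_t+1)^3\ge y_s\ge c\exp(e^{a_-t-K})-Ke^{a_+t}.
\]
Hence $\log\log\rho_t\ge a_-t-K$ on $[0,T]$, once $K$ is enlarged again.
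\end{proof}

\section{Discussions}

Theorem~\ref{t:main} concerns the energy \eqref{e:H} with an arbitrary mass, which is the case in which \cite{She21} supplies a local lattice theory. We have not treated lattice dynamics with a confining potential. For those, Proposition~\ref{p:local} would have to be extended first. Combined with \cite{BCHZ26}, our estimates might then identify the invariant measure of the continuum dynamic with the limit of the lattice measures.

The dimension enters through the logarithm in the volume growth. In three dimensions the formal calculation of the introduction gives $\dot\rho\approx c\rho^2$. We therefore do not expect part (1) of Theorem~\ref{t:main} to hold there without a potential.

\begin{thebibliography}{BCCKM26}
\small

\bibitem[BCCKM26]{BCCKM26} N.~Barashkov, A.~Chandra, I.~Chevyrev, A.~Koller, A.~Mohamed. A variational approach for the 2D Abelian Yang--Mills--Higgs measure. arXiv:2609.21972.

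\bibitem[Bou94]{Bou94} J.~Bourgain. Periodic nonlinear Schr\"odinger equation and invariant measures. \emph{Comm. Math. Phys.} 166 (1994).

\bibitem[BC24]{BC24} B.~Bringmann, S.~Cao. Global well-posedness of the stochastic Abelian-Higgs equations in two dimensions. arXiv:2403.16878.

\bibitem[BCHZ26]{BCHZ26} B.~Bringmann, S.~Cao, M.~Hairer, W.~Zhao. Construction of the 2D non-Abelian Yang--Mills--Higgs measure via stochastic quantisation. arXiv:2611.03640.

\bibitem[BFS]{BFS} D.~Brydges, J.~Fr\"ohlich, E.~Seiler. On the construction of quantized gauge fields I--III. \emph{Ann. Physics} 121 (1979); \emph{Comm. Math. Phys.} 71 (1980) and 79 (1981).

\bibitem[CC24]{CC24} A.~Chandra, I.~Chevyrev. Gauge field marginal of an Abelian Higgs model. arXiv:2207.05443.

\bibitem[CCHS22]{CCHS22} A.~Chandra, I.~Chevyrev, M.~Hairer, H.~Shen. Langevin dynamic for the 2D Yang--Mills measure. \emph{Publ. Math. IH\'ES} 136 (2022).

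\bibitem[CCHS24]{CCHS24} A.~Chandra, I.~Chevyrev, M.~Hairer, H.~Shen. Stochastic quantisation of Yang--Mills--Higgs in 3D. \emph{Invent. Math.} 237 (2024).

\bibitem[CQS26]{CQS26} I.~Chevyrev, Y.~Qu, H.~Shen. Scaling limit of the 3D abelian Yang--Mills Langevin dynamics. arXiv:2608.27828.

\bibitem[CS23]{CS23} I.~Chevyrev, H.~Shen. Invariant measure and universality of the 2D Yang--Mills Langevin dynamic. arXiv:2302.12160.

\bibitem[CW73]{CW73} S.~Coleman, E.~Weinberg. Radiative corrections as the origin of spontaneous symmetry breaking. \emph{Phys. Rev. D} 7 (1973).

\bibitem[Gri99]{Gri99} A.~Grigor'yan. Analytic and geometric background of recurrence and non-explosion of the Brownian motion on Riemannian manifolds. \emph{Bull. Amer. Math. Soc.} 36 (1999).

\bibitem[GPV88]{GPV88} M.~Z.~Guo, G.~C.~Papanicolaou, S.~R.~S.~Varadhan. Nonlinear diffusion limit for a system with nearest neighbor interactions. \emph{Comm. Math. Phys.} 118 (1988).

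\bibitem[HM18]{HM18} M.~Hairer, J.~Mattingly. The strong Feller property for singular stochastic PDEs. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 54 (2018).

\bibitem[HR24]{HR24} M.~Hairer, T.~Rosati. Global existence for perturbations of the 2D stochastic Navier--Stokes equations with space-time white noise. \emph{Ann. PDE} 10 (2024).

\bibitem[He26]{He26} Z.~He. An FBSDE approach to the two-dimensional Abelian-Higgs model. arXiv:2611.16875.

\bibitem[HQ10]{HQ10} E.~P.~Hsu, G.~Qin. Volume growth and escape rate of Brownian motion on a complete Riemannian manifold. \emph{Ann. Probab.} 38 (2010).

\bibitem[Lev73]{Lev73} H.~A.~Levine. Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$. \emph{Arch. Rational Mech. Anal.} 51 (1973).

\bibitem[LZ88]{LZ88} T.~J.~Lyons, W.~Zheng. A crossing estimate for the canonical process on a Dirichlet space and a tightness result. \emph{Ast\'erisque} 157--158 (1988).

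\bibitem[MP19]{MP19} J.~Martin, N.~Perkowski. Paracontrolled distributions on Bravais lattices and weak universality of the 2d parabolic Anderson model. \emph{Ann. Inst. H. Poincar\'e Probab. Statist.} 55 (2019).

\bibitem[Mau91]{Mau91} B.~Maurey. Some deviation inequalities. \emph{Geom. Funct. Anal.} 1 (1991).

\bibitem[MM22]{MM22} L.~Morin, A.~Mouzard. 2D random magnetic Laplacian with white noise magnetic field. arXiv:2101.05020.

\bibitem[She21]{She21} H.~Shen. Stochastic quantization of an Abelian gauge theory. \emph{Comm. Math. Phys.} 384 (2021). Numbering refers to arXiv:1801.04596.

\bibitem[Tak89]{Tak89} M.~Takeda. On a martingale method for symmetric diffusion processes and its applications. \emph{Osaka J. Math.} 26 (1989).

\end{thebibliography}

\end{document}
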